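\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=5pt}
\title{A short proof of complete uniqueness for two-dimensional asymmetric incompressible jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The asymmetric jet of Alt, Caffarelli and Friedman has two free boundaries, an unknown speed $\lambda$ on them, and an unknown downstream angle $\theta$. Cheng and Gu recently proved that the nozzle and the mass flux determine all of these, by passing to hodograph variables and analyzing a mixed boundary value problem with variable coefficients. We give a shorter proof that stays in the physical plane. Given two stream functions $u$ and $\tilde u$, we slide $u$ vertically but compare it with $\tilde u$ only on one connected component of $\{u<\tilde u\}$. The resulting proposition yields both the uniqueness of the speed and the uniqueness of the flow. The only tools are elementary properties of harmonic functions and the fact that two paths with alternating endpoints in a disc must meet. Away from their endpoints the nozzle walls need only be continuous, and they need not have limits upstream.
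\end{abstract}

\section{Introduction}

\subsection{Background and earlier work}

A steady irrotational jet of ideal fluid in the plane is described by a harmonic stream function. This function is constant on the nozzle walls and on the free streamlines, and its gradient has constant length $\lambda$ on the latter. Using the variational method of \cite{AC}, Alt, Caffarelli and Friedman \cite{ACF} constructed such jets for nozzles without symmetry. The speed $\lambda$ and the angle $\theta$ of the outgoing jet are among the unknowns, and the construction leaves open whether one nozzle can carry two different jets with the same flux.

Comparison of stream functions at a point of contact is a classical route to uniqueness, developed by Gilbarg \cite{Gilbarg} and Serrin \cite{Serrin52,Serrin53} under geometric hypotheses such as symmetry and star-shapedness. For asymmetric jets, Cheng, Du and Wang \cite{CDW} used vertical sliding to show that two vertically monotone solutions with the same $\lambda$ coincide. If the speeds differ, the first contact may occur on the free boundary where Hopf's inequality is compatible with the two speeds, and the argument stops; see \cite[Remark~1.6]{CG}.

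Cheng and Gu \cite{CG} removed the restriction on the speeds. They use $(x,u)$ as independent variables, derive a quasilinear equation for the height of the streamlines, and study the linear Dirichlet--conormal problem solved by the difference of two heights. To our knowledge, theirs is the only earlier proof of complete uniqueness.

We show here that sliding does handle unequal speeds, once it is confined to a connected component of $\{u<\tilde u\}$. This leads to a short proof of the theorem of Cheng and Gu in which the only differential operator is the Laplacian.

\subsection{Formulation of the problem and the main result}

\paragraph{The nozzle.}
The walls are $N_i=\{(x,g_i(x)):x\le0\}$, $i=1,2$. We assume that
\begin{enumerate}[label=(N)]
\item $g_1,g_2$ are continuous on $(-\infty,0]$ and of class $C^1$ on some interval $[-\delta,0]$ with $\delta>0$, and they satisfy $g_2<g_1$, $g_1(0)=1$, $g_2(0)=-1$.
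\end{enumerate}
Their endpoints are $A=(0,1)$ and $B=(0,-1)$.

\paragraph{The jet.}
The velocity is $(u_y,-u_x)$, and the flux is normalized to be $2$.

\begin{definition}\label{def-jet}
A \emph{jet} is a quintuple $(u,\Gamma_1,\Gamma_2,\lambda,\theta)$, with $\lambda>0$ and $|\theta|<\pi/2$, that has the following properties.
\begin{enumerate}[label=(J\arabic*)]
\item $\Gamma_i=\{(x,f_i(x)):x>0\}$, where $f_i\in C^1([0,\infty))$, $f_2<f_1$, $f_i(0)=g_i(0)$ and $f_i'(0)=g_i'(0)$. We write $N_1\cup\Gamma_1$ as $y=b(x)$ and $N_2\cup\Gamma_2$ as $y=a(x)$, and set
\[
\Omega=\{(x,y):a(x)<y<b(x)\}.
\]
\item The function $u\in C(\overline\Omega)$ is harmonic in $\Omega$ and satisfies $|u|\le1$. It is $C^1$ up to the boundary near every point of $\overline{\Gamma_1}\cup\overline{\Gamma_2}$, including $A$ and $B$, and
\[
u=1\ \text{ on }N_1\cup\Gamma_1,\qquad
u=-1\ \text{ on }N_2\cup\Gamma_2,\qquad
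|\nabla u|=\lambda\ \text{ on }\Gamma_1\cup\Gamma_2.
\]
\item The limits $b_i=\lim_{x\to+\infty}(f_i(x)-x\tan\theta)$ exist in $\R$, and $\lambda(b_1-b_2)\cos\theta=2$.
\end{enumerate}
\end{definition}

\paragraph{Main result.}
Objects attached to a second jet carry a tilde.

\begin{theorem}\label{thm-main}
Let $(u,\Gamma_1,\Gamma_2,\lambda,\theta)$ and $(\tilde u,\tilde\Gamma_1,\tilde\Gamma_2,\tilde\lambda,\tilde\theta)$ be jets from the same nozzle satisfying \textup{(N)}. Then
\[
\lambda=\tilde\lambda,\qquad \theta=\tilde\theta,\qquad
\Gamma_1=\tilde\Gamma_1,\qquad \Gamma_2=\tilde\Gamma_2,\qquad u=\tilde u.
\]
\end{theorem}

\begin{remark}
Every solution in the sense of \cite[Definition~1.1]{CG} is a jet in the above sense, so Theorem~\ref{thm-main} contains \cite[Theorem~1.4]{CG}. We do not need the following hypotheses of that paper: piecewise $C^{1,\beta}$ regularity of the walls, their upstream limits, $C^2$ regularity of $f_i$, convergence of $f_i'$, and H\"older continuity of $\nabla u$ up to $\Gamma_i$.
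\end{remark}

\begin{remark}
Several ideas below are borrowed. Vertical sliding of asymmetric jets comes from \cite{CDW}. The observation that unequal speeds create regions of opposite sign at $A$ and $B$, and that one of these can block the other, is due to Cheng and Gu \cite[Section~4]{CG}. They also prove monotonicity by vertical differences and the classical Lemma~\ref{lem-max}, and they reach a contradiction at an endpoint by gaining a factor $1+\varepsilon$ \cite[Lemmas~2.1 and~5.1]{CG}. We obtain this factor from the familiar quadratic boundary barrier, with a stream function in place of the distance to the boundary.

The new step is Proposition~\ref{prop-slide}, in which the length of the slide is read off from the free boundaries alone. Together with the barrier, it removes the need for the hodograph transformation and its boundary regularity, the far-field expansions inside the fluid, the height equation and its linearization, and the Hopf lemma for divergence-form operators with H\"older coefficients. No result of \cite{CDW} or \cite{CG} is assumed.
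\end{remark}

\subsection{Outline of the proof}

Label the jets so that $\lambda\ge\tilde\lambda$. After a reflection we may assume that $\lim_{x\to+\infty}(f_1-\tilde f_1)\le0$. Sections~\ref{sec-translates} and~\ref{sec-slide} show that a component of $\{u<\tilde u\}$ can then exist only if $\lambda>\tilde\lambda$ and the component reaches $\Gamma_2$. We use this in two stages.

\paragraph{Stage 1.} If $\lambda>\tilde\lambda$, a path in $\{u<\tilde u\}$ runs from $A$ to $\Gamma_2$. Likewise, a path in $\{u>\tilde u\}$ runs from $B$ either to $\Gamma_1$ or far downstream. The two paths would have to cross (Section~\ref{sec-speed}).

\paragraph{Stage 2.} If $\lambda=\tilde\lambda$, the set $\{u<\tilde u\}$ is empty. The two jets are thus ordered and touch at $A$ with equal speeds, which forces them to coincide (Section~\ref{sec-flow}).

\section{The vertical translates of the stream function}\label{sec-translates}

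In this section we prove two comparison lemmas, one global and one at a point of contact. Extend each stream function continuously to $\R^2$ by $1$ above its fluid domain and by $-1$ below it. All sets such as $\{u<\tilde u\}$ are taken in $\R^2$. The strong maximum principle gives $|u|<1$ in $\Omega$, so
\begin{equation}\label{levels}
\{u=1\}=\{y\ge b(x)\},\qquad \{|u|<1\}=\Omega,\qquad \{u=-1\}=\{y\le a(x)\}.
\end{equation}
Near a point $P\in\overline{\Gamma_1}$ the boundary of $\Omega$ is a $C^1$ curve, and (J2) gives $\nabla u(P)=-\lambda n$, where $n$ is the inner unit normal. Hence
\begin{equation}\label{expansion}
1-u(X)=\lambda\bigl((X-P)\cdot n\bigr)^++o(|X-P|)\qquad\text{as }X\to P.
\end{equation}
The same expansion holds for $1+u$ at points of $\overline{\Gamma_2}$. For $t\ge0$ we write
\[
u^t(x,y)=u(x,y+t).
\]

\begin{lemma}\label{lem-global}
For $t\ge0$, every component of $\{u^t<\tilde u\}$ contains a point $(x,y)$ with
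\begin{equation}\label{alternatives}
\tilde b(x)\le y<b(x)-t\qquad\text{or}\qquad \tilde a(x)<y\le a(x)-t.
\end{equation}
In particular, $u^t\ge u$ in $\R^2$.
\end{lemma}

\begin{proof}
On a component $G$ we have $u^t<1$ and $\tilde u>-1$, that is, $\tilde a(x)<y<b(x)-t$. If no point of $G$ satisfies \eqref{alternatives}, then also $a(x)-t<y<\tilde b(x)$ on $G$. Thus $G\subset\tilde\Omega$, and $\tilde u-u^t$ is a bounded positive harmonic function in $G$ that vanishes on $\partial G$. This contradicts the maximum principle (Lemma~\ref{lem-max}). When $\tilde u=u$, no point satisfies \eqref{alternatives}, so $\{u^t<u\}$ is empty.
\end{proof}

The second lemma takes the place of Hopf's lemma. It needs no interior ball, so it applies at the endpoints of the walls as well as on the free boundaries.

\begin{lemma}\label{lem-contact}
Let $t\ge0$, $x_0\ge0$ and $i\in\{1,2\}$ satisfy $f_i(x_0)-t=\tilde f_i(x_0)$. Assume that $\lambda\ge\tilde\lambda$ if $i=1$, and that $\lambda\le\tilde\lambda$ if $i=2$. If $u^t\ge\tilde u$ near $P=(x_0,\tilde f_i(x_0))$, then $u^t\equiv\tilde u$ in $\R^2$.
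\end{lemma}

\begin{proof}
Set
\[
(p,q,\mu)=(1-u^t,\,1-\tilde u,\,\lambda)\ \text{ if }i=1,\qquad
(p,q,\mu)=(1+\tilde u,\,1+u^t,\,\tilde\lambda)\ \text{ if }i=2,
\]
and let $D_r$ be the open disc of radius $r$ about $P$. Fix $r$ so small that $0\le p\le q<2$ in $D_{2r}$ and $|\nabla p|\ge\mu/2$ in $W=D_{2r}\cap\{p>0\}$. By \eqref{levels}, $W\subset\tilde\Omega$ and both $p$ and $q$ are harmonic in $W$.

\textbf{Step 1}. We show that $q=p$ somewhere in $W$.

Suppose that $q>p$ in $W$, and consider
\[
\beta(X)=p(X)+p(X)^2-\frac{\mu^2}{8}|X-P|^2.
\]
Then $\Delta\beta=2|\nabla p|^2-\mu^2/2\ge0$ in $W$. The set $\partial D_r\cap\{\beta\ge0\}$ is a compact subset of $W$, so $q-p\ge\varepsilon\beta$ on it for some $\varepsilon>0$. On the rest of $\partial(W\cap D_r)$ we have $\beta\le0\le q-p$. By the maximum principle, $q-p\ge\varepsilon\beta$ in $W\cap D_r$. If $n$ is the inner unit normal of $W$ at $P$, the expansion \eqref{expansion} for $q$ and for $p$ now gives
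\[
\mu s+o(s)\ge q(P+sn)\ge(1+\varepsilon)\mu s+o(s)\qquad\text{as }s\downarrow0,
\]
which is impossible.

\textbf{Step 2}. We extend the equality to the whole plane.

Let $Z$ be the open set of points of $\tilde\Omega$ near which $u^t$ and $\tilde u$ agree identically. It is nonempty by Step~1 and the strong maximum principle. If $X\in\overline Z\cap\tilde\Omega$, then $|u^t(X)|=|\tilde u(X)|<1$. Both functions are therefore harmonic near $X$, and $X\in Z$ by analyticity. Since $\tilde\Omega$ is connected, $Z=\tilde\Omega$. It follows that $u^t=1$ on the graph of $\tilde b$, and hence above it by \eqref{levels}. In the same way $u^t=-1$ on and below the graph of $\tilde a$.
\end{proof}

\section{The sliding argument on a connected component}\label{sec-slide}

From now on the two jets are labelled so that $\lambda\ge\tilde\lambda$. Put
\[
d_1=b-\tilde b,\qquad d_2=a-\tilde a,\qquad L_i=\lim_{x\to+\infty}d_i(x)\in[-\infty,+\infty].
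\]
The functions $d_i$ are continuous and vanish for $x\le0$, and the limits exist by (J3). If $\theta\ne\tilde\theta$, then $L_1=L_2=\pm\infty$. If $\theta=\tilde\theta$, then $L_1-L_2=2(\lambda^{-1}-\tilde\lambda^{-1})/\cos\theta$. In both cases
\begin{equation}\label{limits}
L_1\le L_2,\qquad\text{with equality if }\lambda=\tilde\lambda.
\end{equation}
We say that a set is \emph{bounded downstream} if $x$ is bounded above on it.

\begin{proposition}\label{prop-slide}
Let $U$ be a component of $\{u<\tilde u\}$. Assume that $L_1\le0$ or that $U$ is bounded downstream. Then $\lambda>\tilde\lambda$ and $U$ meets $\Gamma_2$.
\end{proposition}

\begin{proof}
Suppose instead that $\lambda=\tilde\lambda$ or $U\cap\Gamma_2=\varnothing$. We reach a contradiction in three steps.

\textbf{Step 1}. We choose the length of the slide.

By \eqref{levels}, the gaps
\[
\Sigma_1=\{\tilde b(x)\le y<b(x)\},\qquad \Sigma_2=\{\tilde a(x)<y\le a(x)\}
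\]
are contained in $\{u<\tilde u\}$. The part of $\Sigma_i$ over a component interval of $\{d_i>0\}$ is connected, so it either lies in $U$ or misses $U$. Consequently
\begin{equation}\label{gaps}
U\cap\Sigma_i=\{(x,y)\in\Sigma_i:x\in I_i\},
\end{equation}
where $I_i\subset(0,\infty)$ is a union of components of the open set $\{d_i>0\}$. Let $m_i=d_i$ on $I_i$ and $m_i=0$ elsewhere. Each $m_i$ is continuous and nonnegative, and vanishes for $x\le0$. For $x\in I_2$ the point $(x,a(x))$ belongs to $U\cap\Gamma_2$, so our supposition implies that
\begin{equation}\label{dichotomy}
\lambda=\tilde\lambda\qquad\text{or}\qquad I_2=\varnothing.
\end{equation}
Both $m_i$ tend to $0$ as $x\to+\infty$. This is clear if $U$ is bounded downstream. If $L_1\le0$, it is clear for $m_1$, and it follows for $m_2$ from \eqref{limits} and \eqref{dichotomy}. Hence the maximum
\[
t=\max\{m_i(x):x\in\R,\ i=1,2\}\ge0
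\]
is attained.

\textbf{Step 2}. We show that $u^t\ge\tilde u$ in $U$.

Since $u^t\ge u$, the set $\{u^t<\tilde u\}$ is contained in $\{u<\tilde u\}$. If it meets $U$, then one of its components lies in $U$. Lemma~\ref{lem-global} then provides, for some $i$, a point $(x,y)\in U\cap\Sigma_i$ with $d_i(x)>t$. By \eqref{gaps} this means that $m_i(x)>t$, contrary to the choice of $t$.

\textbf{Step 3}. We examine a point of contact.

As $u<\tilde u$ in $U$, Step~2 shows that $t>0$. Thus $t=d_i(x_0)$ for some $i$ and some $x_0\in I_i$. Let $P=(x_0,\tilde f_i(x_0))$. If $i=1$, then $P\in U$ by \eqref{gaps}, so $u^t\ge\tilde u$ near $P$. If $i=2$, then $\lambda=\tilde\lambda$ by \eqref{dichotomy}. In this case a point $(x,y)$ near $P$ has $x\in I_2$ and $y<a(x)$. Either $y\le\tilde a(x)$ and $\tilde u(x,y)=-1$, or the point lies in $U$ by \eqref{gaps}. So again $u^t\ge\tilde u$ near $P$.

In both cases Lemma~\ref{lem-contact} gives $u^t\equiv\tilde u$, and hence $b-t\equiv\tilde b$. This is impossible, because $b(0)=\tilde b(0)$ and $t>0$.
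\end{proof}

Replacing $u(x,y)$ and $\tilde u(x,y)$ by $-u(x,-y)$ and $-\tilde u(x,-y)$ produces two jets from the reflected nozzle, with unchanged speeds. This reflection exchanges $A$ with $B$, $\Gamma_1$ with $\Gamma_2$, and $\{u<\tilde u\}$ with $\{u>\tilde u\}$. It also replaces $L_1$ by $-L_2$, which by \eqref{limits} is negative whenever $L_1>0$. In proving Theorem~\ref{thm-main} we may therefore assume that
\begin{equation}\label{normalization}
\lambda\ge\tilde\lambda\qquad\text{and}\qquad L_1\le0.
\end{equation}

\section{The uniqueness of the free-boundary speed}\label{sec-speed}

We use the following standard fact. Let $K$ be a closed topological disc, and let $P_1,P_2,P_3,P_4$ be distinct points of $\partial K$ in cyclic order. Then every path in $K$ from $P_1$ to $P_3$ meets every path in $K$ from $P_2$ to $P_4$. Up to a homeomorphism, this is the crossing lemma for paths joining opposite sides of a rectangle; see \cite{Maehara}.

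\begin{theorem}\label{thm-speed}
Two jets from the same nozzle have the same free-boundary speed.
\end{theorem}

\begin{proof}
Assume \eqref{normalization}, and suppose that $\lambda>\tilde\lambda$. By (J1), the domains $\Omega$ and $\tilde\Omega$ have the same inner normals $n_A$ at $A$ and $n_B$ at $B$. From \eqref{expansion}, as $s\downarrow0$,
\[
(u-\tilde u)(A+sn_A)=-(\lambda-\tilde\lambda)s+o(s),\qquad
(u-\tilde u)(B+sn_B)=(\lambda-\tilde\lambda)s+o(s).
\]
Thus a short open segment in $\Omega$ issuing from $A$ lies in a component $U$ of $\{u<\tilde u\}$, and one issuing from $B$ lies in a component $V$ of $\{u>\tilde u\}$. By \eqref{levels}, neither component meets the walls, $U$ misses $\Gamma_1$, and $V$ misses $\Gamma_2$.

Proposition~\ref{prop-slide} shows that $U$ meets $\Gamma_2$. Continue the segment from $A$ by a path in $U$ to $\Gamma_2$, and stop at the first return to $\partial\Omega$. We obtain a path $\gamma$ in $\overline\Omega$ from $A$ to a point $Q\in\Gamma_2$, with $\gamma\setminus\{A\}\subset U$. Fix $R>0$ with $\gamma\subset\{x<R\}$.

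Proposition~\ref{prop-slide}, applied to the reflected jets, shows that $V$ meets $\Gamma_1$ if it is bounded downstream. Whether or not it is bounded downstream, $V$ therefore contains a point outside $\Omega\cap\{x<R\}$. Stopping at the first exit as before, we obtain a path $\sigma$ in $\overline\Omega\cap\{x\le R\}$ from $B$ to a point $Q'\in\Gamma_1\cup\{x=R\}$, with $\sigma\setminus\{B\}\subset V$.

For large $M$ both paths lie in the closed topological disc $K=\overline\Omega\cap\{-M\le x\le R\}$. The points $A,B,Q,Q'$ occur on $\partial K$ in this cyclic order, so $\gamma$ meets $\sigma$. But $U$ and $V$ are disjoint and contain neither $A$ nor $B$. This contradiction proves that $\lambda=\tilde\lambda$.
\end{proof}

\section{The uniqueness of the jet}\label{sec-flow}

It remains to apply Proposition~\ref{prop-slide} with equal speeds.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
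Assume \eqref{normalization}. Since $\lambda=\tilde\lambda$ by Theorem~\ref{thm-speed}, Proposition~\ref{prop-slide} shows that $\{u<\tilde u\}$ has no component. Hence $u\ge\tilde u$ in $\R^2$. Lemma~\ref{lem-contact}, with $i=1$, $t=0$ and $P=A$, gives $u\equiv\tilde u$. The free boundaries then coincide by \eqref{levels}, and $\theta=\tilde\theta$ by (J3).
\end{proof}

\appendix

\section{The maximum principle for bounded harmonic functions}

For completeness we prove the classical Phragm\'en--Lindel\"of principle used in Lemma~\ref{lem-global}.

\begin{lemma}\label{lem-max}
Let $G\subset\R^2$ be an open set disjoint from a disc $\{|X-X_0|<r\}$. If $v\in C(\overline G)$ is bounded, harmonic in $G$ and zero on $\partial G$, then $v\le0$.
\end{lemma}

\begin{proof}
The function $\ell(X)=\log(|X-X_0|/r)$ is harmonic in $G$ and nonnegative on $\overline G$. Fix $\varepsilon>0$. For all large $R$ we have $v\le\varepsilon\ell$ on the boundary of the bounded open set $G\cap\{|X-X_0|<R\}$, and hence inside it. Let $R\to\infty$ and then $\varepsilon\to0$.
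\end{proof}

\end{document}
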